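# There is no maximal homogeneous family, and $\mathfrak r_\infty<\mathfrak r_2$ is consistent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the two problems left open in Goldstern and Kojman's *Rules and Reals*. First, we prove in ZFC that there is no maximal homogeneous family over $\omega$. More precisely, we characterize the independent families that extend to a homogeneous family, and show that each of them has $2^{\mathfrak c}$ non-isomorphic homogeneous extensions. Second, we prove the consistency of $\mathfrak r_\infty<\mathfrak r_2$.

## 1. Introduction

### Homogeneous families

For $A\subseteq\omega$ write $A^1=A$ and $A^0=\omega\setminus A$. A *cell* of a family $(A_j)_{j\in J}$ is a set $\bigcap_{j\in\operatorname{dom}d}A_j^{d(j)}$, where $d$ is a finite partial function from $J$ to $2$. The family is *independent* if all its cells are infinite.

An *automorphism* of $\mathcal F\subseteq\mathcal P(\omega)$ is a permutation of $\omega$ that maps $\mathcal F$ onto itself. A *demand* on $\mathcal F$ is a pair $(h,f)$ of finite partial injections, of $\omega$ and of $\mathcal F$ respectively, such that
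$$x\in A\iff h(x)\in f(A)\qquad(x\in\operatorname{dom}h,\ A\in\operatorname{dom}f).$$
The family is *homogeneous* if for every demand there is an automorphism $g\supseteq h$ with $g[A]=f(A)$ for all $A\in\operatorname{dom}f$.

There are four trivial examples: $\{\emptyset\}$, $\{\omega\}$, the singletons and the co-singletons. Every other nonempty homogeneous family is infinite and independent [GGK]. As in [GK], we exclude the trivial examples. Thus **homogeneous families are infinite and independent**.

An increasing union of homogeneous families need not be homogeneous, so Zorn's lemma does not provide a maximal one. The previous work is as follows.

- Kojman and Shelah [KS1] asked whether there can be a maximal homogeneous family of uncountable size below $\mathfrak c$. They showed that every family embeds in a homogeneous one if points may be added to the underlying set.
- They later announced that CH gives a maximal homogeneous family. That paper was withdrawn because of a mistake [KS2].
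- Goldstern and Kojman [GK] introduced rules in an attempt to construct such a family, and recorded that even its consistency is open. Their extension theorem gives a proper $G$-invariant independent extension of a homogeneous family $\mathcal F$ when $G\le\operatorname{Aut}\mathcal F$ and $|\mathcal F|+|G|<\mathfrak r_\infty$ (defined below).
- Goldstern and Shelah [GS] proved that the least size of an independent family with no homogeneous extension is $\operatorname{cov}(\mathcal M)$.

Our first theorem has no cardinality restriction.

**Theorem A (ZFC).** *For an infinite independent family $\mathcal F\subseteq\mathcal P(\omega)$ the following are equivalent.*

*(a) $\mathcal F$ is contained in a homogeneous family over $\omega$.*

*(b) There are permutations $g_n$ of $\omega$ such that $(g_n[A]:n<\omega,\ A\in\mathcal F)$ is independent.*

*(c) $\mathcal F$ is contained in $2^{\mathfrak c}$ pairwise non-isomorphic homogeneous families over $\omega$, no two of which have a common independent extension.*

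*In particular, there is no maximal homogeneous family over $\omega$, and no maximal independent family is homogeneous.*

One cannot in general keep the old automorphisms. Indeed, Zorn's lemma does apply to pairs $(\mathcal F,G)$ in which $G\le\operatorname{Aut}\mathcal F$ satisfies all demands. Our proof uses the old automorphisms only to produce a system of disjoint finite tuples. It then builds new automorphisms on those tuples.

### Rules

A *$k$-rule* is a sequence $(A_n,B_n)_{n<\omega}$, where the $B_n\subseteq\omega$ are pairwise disjoint, $|B_n|\le k$, and $A_n\subseteq B_n$. A set $X$ *follows* the rule if $X\cap B_n=A_n$ for infinitely many $n$. A rule is *bounded* if it is a $k$-rule for some $k$.

Let $\mathfrak r_k$ be the least size of a set of $k$-rules that no single $X$ follows simultaneously. Define $\mathfrak r_\infty$ in the same way using bounded rules. It is proved in [GK] that $\mathfrak r_k=\mathfrak r_2$ for all finite $k\ge2$ (a theorem of Shelah), and that
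$$\min(\mathfrak r_2,\mathfrak d)\le\mathfrak r_\infty\le\mathfrak r_2\le\mathfrak c.$$
Goldstern and Kojman ask whether $\mathfrak r_\infty<\mathfrak r_2$ is consistent.

**Theorem B.** *If ZFC is consistent, then so is ZFC together with*
$$\mathfrak d=\mathfrak r_\infty=\aleph_1<\mathfrak r_2=\mathfrak c=\aleph_2 .$$

Sections 2 and 3 prove Theorems A and B and can be read independently.

## 2. Proof of Theorem A

### 2.1. Separating copies of an ultrafilter

We use the general Lovász Local Lemma [AS, Lemma 5.1.1]. Suppose finitely many events $E_a$ are given, each mutually independent of all the others except its *neighbours*. Suppose also that there are weights $y_a\in[0,1)$ with
$$\Pr(E_a)\le y_a\prod_{b\text{ a neighbour of }a}(1-y_b).$$
Then with positive probability none of the events occurs. Our use of the lemma was suggested by Bernshteyn's proof of Bernoulli disjointness [Be].

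**Lemma 1.** *Let $\mathcal U$ be an ultrafilter on $\omega$, and let $(\pi_i)_{i\in I}$ be permutations of $\omega$ such that*
$$\{x:\pi_i(x)\ne\pi_j(x)\}\in\mathcal U\qquad(i\ne j).$$
*Put $\mathcal U_i=\{W:\pi_i^{-1}[W]\in\mathcal U\}$. Given infinite sets $I_k\subseteq I$ for $k<\omega$, there are $i_k\in I_k$ and pairwise disjoint sets $W_k\in\mathcal U_{i_k}$.*

*Proof.* We first prove the following statement.

$(*)$ For any countable list of infinite sets $I_k\subseteq I$, there is $W\subseteq\omega$ such that each $I_k$ contains infinitely many $i$ with $W\in\mathcal U_i$ and infinitely many $i$ with $W\notin\mathcal U_i$.

Choose integers $m_n\ge2$ such that the numbers $y_n=2(2/3)^{m_n}$ satisfy $\sum_nm_ny_n\le1/4$. Choose pairwise disjoint sets $F_n\subseteq I$ with $|F_n|=m_n$, such that each $I_k$ contains infinitely many $F_n$. Whenever the points $\pi_i(x)$, $i\in F_n$, are distinct, let $H_{n,x}$ be the set of these points.

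Colour the points of $\omega$ with two colours, uniformly and independently. The event that $H_{n,x}$ is monochromatic has probability $2^{1-m_n}$. Give it weight $y_n$, and call two events neighbours if their sets intersect.

Consider finitely many of these events. For each $n$, a given point lies in $H_{n,x}$ for at most $m_n$ values of $x$. So the product of $(1-\text{weight})$ over the events involving that point is at least $1-\sum_nm_ny_n\ge3/4$. The product over the neighbours of the event for $H_{n,x}$ is therefore at least $(3/4)^{m_n}$. Since
$$y_n(3/4)^{m_n}=2^{1-m_n},$$
the Local Lemma applies. By compactness, there is a colouring in which no $H_{n,x}$ is monochromatic.

Let $W$ be a colour class. If $W\in\mathcal U_i$ for all $i\in F_n$, then for $\mathcal U$-almost every $x$ the set $H_{n,x}$ is defined and contained in $W$. This is impossible, and the same argument applies to $\omega\setminus W$. So every $F_n$ contains indices of both kinds, proving $(*)$.

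Now construct the $W_k$ recursively. At stage $k$ we have infinite sets $I'_l\subseteq I_l$ for $l\ge k$, such that none of $W_0,\dots,W_{k-1}$ belongs to $\mathcal U_i$ for any $i\in I'_l$. Apply $(*)$ to these sets to obtain $W$. Choose $i_k\in I'_k$ with $W\in\mathcal U_{i_k}$, and put $W_k=W\setminus\bigcup_{l<k}W_l$. For $l>k$, replace $I'_l$ by $\{i\in I'_l:W\notin\mathcal U_i\}$. ∎

### 2.2. Grids

A *grid* for $\mathcal F$ is a set $T$ of finite injective sequences in $\omega$, with pairwise disjoint ranges, that has the following property. For every $n\ge1$ and all cells $C_0,\dots,C_{n-1}$ of $\mathcal F$, some $t\in T$ of length $n$ satisfies $t(l)\in C_l$ for all $l<n$.

**Lemma 2.** *Each of (a) and (b) implies that $\mathcal F$ has a grid.*

*Proof.* In each case we find $\mathcal U$ and $(\pi_i)$ as in Lemma 1 such that, for every $q\in\omega$, the set
$$I(q)=\{i:\text{every cell of }\mathcal F\text{ containing }q\text{ belongs to }\mathcal U_i\}$$
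is infinite.

Assume (a). A grid for a larger family is also a grid for $\mathcal F$, so we may assume that $\mathcal F$ is homogeneous.

For $x\ne y$, infinitely many members of $\mathcal F$ contain $x$ and omit $y$. To see this, take any $n$ members of $\mathcal F$, a point in all of them and a point in none, and move these two points to $x,y$ by an automorphism.

We next use an observation from [GGK]. Let $C$ be a cell and let $g$ be an automorphism with $g(x)\ne x$ for some $x$. There are infinitely many $A\in\mathcal F$ containing $x$ and omitting $g(x)$, and each satisfies $A\ne g^{-1}[A]$. Choose one such that neither $A$ nor $g^{-1}[A]$ occurs in the definition of $C$. Then $(C\cap A)\setminus g^{-1}[A]$ is a cell contained in $C\cap\operatorname{supp}g$, where $\operatorname{supp}g$ is the set of points moved by $g$.

Iterating this observation shows that the cells containing $0$, together with the supports of all non-identity automorphisms, have the finite intersection property. Let $\mathcal U$ be an ultrafilter containing them, and let $(\pi_i)$ list $\operatorname{Aut}\mathcal F$ without repetition. The hypothesis of Lemma 1 holds. If $\pi_i(0)=q$, then $i\in I(q)$. There are infinitely many such $i$, since we may also demand any value other than $q$ for $\pi_i(1)$.

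Assume (b). Put $\pi_i=g_i^{-1}$, and let $(q_i)_{i<\omega}$ list each natural number infinitely often. Consider the sets
$$g_i[C]\quad(C\text{ a cell containing }q_i),\qquad\{x:\pi_i(x)\ne\pi_j(x)\}\quad(i\ne j).$$
A finite intersection of sets of the first kind is a cell of the family in (b). A set of the second kind contains $g_i[A]\setminus g_j[A]$ for every $A\in\mathcal F$. Using a fresh $A$ for each set of the second kind, we obtain the finite intersection property. Let $\mathcal U$ contain all these sets. Then $i\in I(q_i)$ for every $i$.

In either case, apply Lemma 1 to the sets $I(\bar q(l))$, indexed by the pairs $(\bar q,l)$ with $\bar q\in\omega^{<\omega}$ and $l<|\bar q|$. We get indices $i(\bar q,l)\in I(\bar q(l))$ and pairwise disjoint sets $W_{\bar q,l}\in\mathcal U_{i(\bar q,l)}$. Let $T$ consist of all sequences
$$\bigl(\pi_{i(\bar q,l)}(x)\bigr)_{l<|\bar q|}$$
whose $l$-th entry belongs to $W_{\bar q,l}$ for every $l$. These sequences are injective and have pairwise disjoint ranges. Given cells $C_0,\dots,C_{n-1}$, choose $\bar q$ with $\bar q(l)\in C_l$. For $\mathcal U$-almost every $x$, the displayed sequence belongs to $T\cap\prod_lC_l$. ∎

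Call a family $(\varphi_\xi)_{\xi\in\Xi}$ of partial injections of $\omega$ *universal over $\mathcal F$* if the following holds. Suppose we are given a nonempty finite set $K$, cells $C_v$ of $\mathcal F$ for $v\in K$, and partial injections $\psi_\xi$ of $K$ for finitely many $\xi$. Then there are infinitely many injections $e:K\to\omega$, with pairwise disjoint ranges, such that
$$e(v)\in C_v,\qquad\varphi_\xi\circ e=e\circ\psi_\xi,\qquad\varphi_\xi^{-1}\circ e=e\circ\psi_\xi^{-1}$$
for all these $v$ and $\xi$. The equalities are equalities of partial functions, including their domains.

**Lemma 3.** *If $\mathcal F$ has a grid, then there is a universal family of size $\mathfrak c$ over $\mathcal F$.*

*Proof.* We adapt Hausdorff's construction of an independent family. Let $T$ be a grid and $\Xi=2^\omega$. A *task* is a triple $\tau=(n,k,(\psi_u)_{u\in2^k})$, where $n\ge1$ and each $\psi_u$ is a partial injection of $n$. There are countably many tasks. Assign to them pairwise disjoint infinite sets $L_\tau\subseteq\omega\setminus n$.

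If $t\in T$ has length in $L_\tau$, define
$$\varphi_\xi(t(v))=t(\psi_{\xi\restriction k}(v))\qquad(v\in\operatorname{dom}\psi_{\xi\restriction k}).$$
Leave $\varphi_\xi$ undefined elsewhere. It is a partial injection because the members of $T$ have disjoint ranges.

Given data as in the definition of universality, identify $K$ with some $n$. Choose $k$ so that the relevant $\xi$ have distinct restrictions to $k$, and choose a task $\tau$ that assigns the prescribed maps to these restrictions. For each $m\in L_\tau$ there is $t\in T$ of length $m$ with $t(v)\in C_v$ for all $v<n$. The maps $e=t\restriction n$ are as required. ∎

### 2.3. Building a homogeneous extension

**Lemma 4.** *If there is a universal family of size $\mathfrak c$ over $\mathcal F$, then (a) and (b) hold.*

*Proof.* As in [KS1], we use a free group generated by demands. We first let it act on formal labels, and then interpret the labels as subsets of $\omega$.

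**Labels and letters.** Let $J_0=\mathcal F$, with its members regarded as atomic symbols, and let $S_{-1}=\emptyset$. Given $J_r$, let $S_r$ be the set of all *letters* $s=(h_s,f_s,\varepsilon_s)$, where $h_s$ is a finite partial injection of $\omega$, $f_s$ is a finite partial injection of $J_r$, and $\varepsilon_s=\pm1$. Put $s^{-1}=(h_s^{-1},f_s^{-1},-\varepsilon_s)$.

Let $J_{r+1}$ consist of $J_r$ and all formal symbols $\langle s,j\rangle$ such that
$$s\in S_r,\qquad j\in J_r\setminus\operatorname{dom}f_s,\qquad j\text{ is not of the form }\langle s^{-1},j'\rangle.$$
Put $J=\bigcup_rJ_r$ and $S=\bigcup_rS_r$. Both have size at most $\mathfrak c$. Define
$$s\cdot j=\begin{cases}f_s(j)&\text{if }j\in\operatorname{dom}f_s,\\ j'&\text{if }j=\langle s^{-1},j'\rangle,\\ \langle s,j\rangle&\text{otherwise.}\end{cases}$$
The first two cases are exclusive, because $\langle s^{-1},j'\rangle$ is constructed later than every member of $\operatorname{dom}f_s$. In all three cases $s^{-1}\cdot(s\cdot j)=j$. We thus obtain an action on $J$ of the free group $\Gamma$ generated by the *positive* letters, those with $\varepsilon_s=1$.

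Assign distinct members $\varphi_s$ of the universal family to the positive letters, and put $\varphi_{s^{-1}}=\varphi_s^{-1}$.

**Filters of approximations.** Fix $c:J\to2$ and $\rho<\omega$. Consider the following requirements on a function $e:\Gamma\to\omega$. There is one requirement for each $v\in\Gamma$ and each indicated value of $n$, $A$ or $s$.

- (R1) $e(v)>n$, for $n<\omega$.
- (R2) $e(v)\in A\iff c(v^{-1}\cdot A)=1$, for $A\in\mathcal F$.
- (R3) $\varphi_s(e(v))=e(sv)$, for $s\in S_{\rho-1}$.
- (R4) $\varphi_s(e(v))$ is undefined, for $s\in S\setminus S_{\rho-1}$.

Any finitely many requirements can be met together. Let $K\subseteq\Gamma$ be the finite set of arguments of $e$ that they mention. For the relevant positive $s\in S_{\rho-1}$, put $\psi_s(v)=sv$ whenever $v,sv\in K$. For the other relevant positive $s$, put $\psi_s=\emptyset$. The requirements (R2) specify a cell for each $v\in K$. Universality now gives (R2)–(R4), and it gives (R1) because there are infinitely many solutions with disjoint ranges.

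So the requirements generate a proper filter $\mathcal D_{c,\rho}$ on $\omega^\Gamma$.

**Interpretation.** By recursion on $r$ we define sets $A_j\subseteq\omega$ for $j\in J_r$ and permutations $g_s$ for $s\in S_{r-1}$. We maintain the following hypothesis. For each such $j$ and $s$, and each $c$, $\rho\ge r$ and $v\in\Gamma$, the statements
$$e(v)\in A_j\iff c(v^{-1}\cdot j)=1,\tag{1}$$
$$g_s(e(v))=e(sv)\tag{2}$$
hold for $\mathcal D_{c,\rho}$-almost every $e$.

For $r=0$, interpret each member of $\mathcal F$ as itself. Then (1) is (R2).

Suppose stage $r$ is complete, and let $s\in S_r\setminus S_{r-1}$ be positive. Apply (1) with $\rho=r$ and $v=1$, together with (R1) and (R4). Since $c$ is arbitrary, we obtain:

$(3)$ Every cell of $(A_j)_{j\in J_r}$ contains infinitely many points outside $\operatorname{dom}\varphi_s\cup\operatorname{ran}\varphi_s$.

Call a pair $(x,y)$ *admissible* for $s$ if
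$$x\in A_j\iff y\in A_{f_s(j)}\qquad\text{for all }j\in\operatorname{dom}f_s.$$
Take the admissible pairs in $h_s$, together with the admissible pairs $(x,y)\in\varphi_s$ for which $x\notin\operatorname{dom}h_s$ and $y\notin\operatorname{ran}h_s$. They form a partial injection. For each $d:\operatorname{dom}f_s\to2$, it matches points of $\bigcap_jA_j^{d(j)}$ with points of $\bigcap_jA_{f_s(j)}^{d(j)}$. By (3), it leaves infinitely many points unmatched on each side. It therefore extends to a permutation $g_s$ with
$$g_s[A_j]=A_{f_s(j)}\qquad(j\in\operatorname{dom}f_s).\tag{4}$$
Put $g_{s^{-1}}=g_s^{-1}$. Then (4) also holds for $s^{-1}$.

To check (2), let $\rho\ge r+1$. For almost every $e$, the pair $(e(v),e(sv))$ belongs to $\varphi_s$ by (R3), and its entries avoid $\operatorname{dom}h_s\cup\operatorname{ran}h_s$ by (R1). It is also admissible for almost every $e$, by (1) and the identity
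$$v^{-1}\cdot j=(sv)^{-1}\cdot f_s(j)\qquad(j\in\operatorname{dom}f_s).$$
This proves (2) for $s$. Replacing $v$ by $s^{-1}v$ proves it for $s^{-1}$.

Now $g_s$ is defined for all $s\in S_r$. For $j=\langle s,j'\rangle\in J_{r+1}\setminus J_r$, put $A_j=g_s[A_{j'}]$. If $\rho\ge r+1$, then for almost every $e$,
$$e(v)\in A_j\iff e(s^{-1}v)\in A_{j'}\iff c(v^{-1}s\cdot j')=1.$$
Since $s\cdot j'=j$, this is (1). The recursion is complete.

**Verification.** By (1) with $v=1$ and by (R1), the indexed family $(A_j)_{j\in J}$ is independent. In particular, $j\mapsto A_j$ is injective. Let $\mathcal H=\{A_j:j\in J\}\supseteq\mathcal F$.

By (4) and the definition of $A_{\langle s,j\rangle}$, we have $g_s[A_j]=A_{s\cdot j}$ in all three cases of the action. So every $g_s$ is an automorphism of $\mathcal H$. Every demand on $\mathcal H$ corresponds to a positive letter $s$ for which all pairs in $h_s$ are admissible, and $g_s$ satisfies that demand. Hence $\mathcal H$ is homogeneous, proving (a).

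Finally, put $s_n=(\{(n,n)\},\emptyset,1)$. The labels $\langle s_n,A\rangle$, for $n<\omega$ and $A\in\mathcal F$, are distinct. So the permutations $g_{s_n}$ witness (b). ∎

### 2.4. Completing the proof

Lemmas 2–4 show that (a) and (b) are equivalent, and (c) clearly implies (a).

Assume (a), and take a universal family $(\varphi_\xi)_{\xi\in\Xi}$ of size $\mathfrak c$ over $\mathcal F$. Split $\Xi$ into sets $\Xi_0,\Xi_1$ of size $\mathfrak c$. For $\xi\in\Xi_0$ put $D_\xi=\operatorname{dom}\varphi_\xi$, and for $\eta:\Xi_0\to2$ put
$$\mathcal F_\eta=\mathcal F\cup\{D_\xi^{\eta(\xi)}:\xi\in\Xi_0\}.$$
In the definition of universality, we can prescribe which points $e(v)$ lie in $D_\xi$ by taking $\psi_\xi$ to be the identity on a subset of $K$. Consequently $\mathcal F_\eta$ is independent, and $(\varphi_\xi)_{\xi\in\Xi_1}$ is universal over it.

Lemma 4 gives homogeneous families $\mathcal H_\eta\supseteq\mathcal F_\eta$. If $\eta\ne\eta'$, then $\mathcal H_\eta\cup\mathcal H_{\eta'}$ contains a set and its complement. So these $2^{\mathfrak c}$ families are distinct, and no two have a common independent extension. Isomorphisms are given by permutations of $\omega$, so each isomorphism class has at most $\mathfrak c$ members. This proves (c).

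Applying (c) to a homogeneous $\mathcal F$ gives a proper homogeneous extension. This proves the last sentence of Theorem A. ∎

## 3. Proof of Theorem B

We iterate a forcing that adds a real following all old $2$-rules. We show that every real in the final model fails to follow some bounded rule from the ground model.

"Bounding" means $\omega^\omega$-bounding. We use the following standard facts about a countable support iteration $(P_\alpha)$ of proper forcings; see [Sh2] or [Ab].

- **(I1)** The iteration is proper, and it is bounding if all iterands are. No new reals appear at limit stages of uncountable cofinality.
- **(I2)** Let $N\prec H(\chi)$ be countable, for large $\chi$, and contain the iteration and $\alpha<\beta$. Suppose $q$ is $(N,P_\alpha)$-generic, $\dot u$ is a $P_\alpha$-name, and $q$ forces that $\dot u\in N\cap P_\beta$ and $\dot u\restriction\alpha\in G_\alpha$. Then some $(N,P_\beta)$-generic $q'$ with $q'\restriction\alpha=q$ forces $\dot u\in G_\beta$.
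- **(I3)** For limit $\delta$, a condition $r\in P_\delta$ belongs to $G_\delta$ if $r\restriction\alpha\in G_\alpha$ for all $\alpha<\delta$.
- **(I4)** Suppose GCH holds, the length is $\omega_2$, and each iterand is forced to have size at most $\mathfrak c$. Then cardinals are preserved, $\mathfrak c\le\aleph_2$ in the extension, and any $\aleph_1$ reals of the extension lie in one intermediate model.

### 3.1. The forcing

Our forcing is a two-point version of the splitting tree forcing of Shelah and Spinas [Sh1, Sp]; see also [Sc].

A *pattern* is a partial function from $\omega$ to $2$ whose domain has at most two elements. Regard the set $\Pi$ of patterns as a subspace of $\{0,1,*\}^\omega$, where $*$ means undefined. It is a countable compact metrizable space. A clopen neighbourhood base at $\sigma$ consists of the sets $\{\tau\in\Pi:\tau\restriction n=\sigma\}$ with $\operatorname{dom}\sigma\subseteq n$.

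For closed $p\subseteq2^\omega$ and a finite partial function $t$, put
$$p_t=\{x\in p:t\subseteq x\},\qquad R(p)=\{\sigma\in\Pi:p_\sigma\ne\emptyset\}.$$
A *piece* of $p$ is a nonempty relatively clopen subset of $p$.

Let $\mathbb Q$ consist of the nonempty closed sets $p\subseteq2^\omega$ with the following property:

> Whenever $t\in2^{<\omega}$ and $p_t\ne\emptyset$, there is $n$ such that $R(p_t)$ contains every pattern with domain in $[n,\infty)$.

The order is inclusion, and closed sets are coded by trees as usual. Pieces of conditions and finite unions of conditions are conditions.

If $p\in\mathbb Q$, then **$R(p)$ is clopen in $\Pi$**. It is closed because $\sigma_n\to\sigma$ implies $\sigma\subseteq\sigma_n$ for all large $n$. To see that it is open at $\sigma\in R(p)$, apply the definition of $\mathbb Q$ to some $t\supseteq\sigma$ with $p_t\ne\emptyset$.

Write $q\le_np$ if $q\subseteq p$ and $R(q_t)=R(p_t)$ for all $t\in2^n$. The same equality then holds for all shorter $t$.

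Suppose $p^{n+1}\le_{a_n}p^n$ for all $n$, where the $a_n$ increase to infinity. Then the *fusion* $q=\bigcap_np^n$ is a condition. Indeed, compactness gives $R(q_t)=R(p^n_t)$ whenever $a_n\ge|t|$.

**Lemma 5.** *Let $D\subseteq\mathbb Q$ be open and dense. For every $p$ and $n$, some $q\le_np$ is a finite disjoint union of members of $D$.*

*Proof.* Work separately with each nonempty $p_t$, $t\in2^n$. For each $\sigma\in R(p_t)$, there is $r\in D$ below $(p_t)_\sigma$, and $R(r)$ is a neighbourhood of $\sigma$. By compactness, there are $r^0,\dots,r^k\in D$ below $p_t$ with $\bigcup_iR(r^i)=R(p_t)$.

We make these conditions disjoint one at a time. Let $u$ be the union of those already treated, and let $r$ be the next one. For $\sigma\in R(r)\setminus R(u)$, the piece $r_\sigma$ is disjoint from $u$. Since $R(r)\setminus R(u)$ is compact, some finite union $r'$ of these pieces satisfies $R(r')\supseteq R(r)\setminus R(u)$. Replace $r$ by $r'$, or discard $r$ if $R(r)\subseteq R(u)$.

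Let $q$ be the union of the resulting conditions over all $t$. ∎

**Lemma 6.**

1. *$\mathbb Q$ is proper and bounding.*
2. *The generic real follows every $2$-rule in the ground model.*
3. *For each name $\dot Z\subseteq\omega$, densely many $p$ have relatively clopen subsets $O_m$ with the following property: conditions contained in $O_m$ force $m\in\dot Z$, and conditions contained in $p\setminus O_m$ force $m\notin\dot Z$.*

*Proof.* In Lemma 5, any condition below $q$ meets one of the finitely many members of $D$ in a piece. So these members are predense below $q$.

Given a countable elementary submodel $N$ and $p\in N$, apply Lemma 5 inside $N$ successively to each open dense set in $N$. The fusion is $N$-generic. Fusing in the same way through the sets of conditions deciding $\dot f(m)$ leaves finitely many possible values for each $\dot f(m)$. This proves (1). Fusing through the sets deciding $m\in\dot Z$ proves (3).

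For (2), fix $p$ and a $2$-rule $(A_n,B_n)$. Let $\sigma_n$ be the characteristic function of $A_n$ on $B_n$. For all large $n$, the set $p_{\sigma_n}$ is a condition, and it forces the generic real to agree with the rule at $n$. Now use density. ∎

### 3.2. The property to be preserved

Let $V\models\mathrm{GCH}$, and fix a selective ultrafilter $\mathcal U\in V$. Thus $\mathcal U$ contains a homogeneous set for every $2$-colouring of pairs in $V$, and a pseudo-intersection of every countable subfamily of $\mathcal U$ in $V$.

In an extension of $V$, call a set $Z\subseteq\omega$

- *null* if it is disjoint from some member of $\mathcal U$, and *positive* otherwise;
- *big* if there are $k<\omega$ and a sequence $(B_n)_{n<\omega}\in V$ of pairwise disjoint sets of size at most $k$, each of which meets $Z$.

The null sets form a proper ideal containing the finite sets. We will preserve the statement that **every positive set is big**.

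**Lemma 7.** *The following hold in every proper bounding extension of $V$.*

1. *Given $U_n\in\mathcal U$ for $n<\omega$, there is $M\in\mathcal U$ such that $M\subseteq U_0$, and $M\setminus(m+1)\subseteq U_n$ whenever $m\in M$ and $n\le m+1$. In particular, $M\subseteq^*U_n$ for all $n$, and $M\setminus i\subseteq U_i$ for infinitely many $i$.*
2. *Let $T$ be a nonempty tree of finite increasing sequences such that $\{m:a^\frown m\notin T\}$ is null for every $a\in T$. Then the increasing enumeration of some $M\in\mathcal U$ is a branch of $T$.*

*Proof.* By properness, all the $U_n$ belong to one countable subfamily of $\mathcal U$ in $V$. Let $U\in\mathcal U$ be a pseudo-intersection of that subfamily. By bounding, there is $f\in V$ such that $U\setminus f(m)\subseteq\bigcap_{n\le m+1}U_n$ for all $m$. By selectivity, there is $M\subseteq U\cap U_0$ in $\mathcal U$ such that $f(m)\le m'$ for all $m<m'$ in $M$. This proves (1).

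For (2), choose $U_n\in\mathcal U$ inside the successor sets of all nodes with entries below $n$. There are finitely many such nodes. Apply (1). ∎

### 3.3. Successor stages

**Lemma 8.** *Let $V'$ be a proper bounding extension of $V$ in which every positive set is big. Then the same holds after forcing with $\mathbb Q$ over $V'$.*

*Proof.* Work in $V'$. Suppose $p$ forces that $\dot Z$ is positive. We may assume that $p$ has sets $O_m$ as in Lemma 6(3). We find a stronger condition forcing that $\dot Z$ is big.

**Step 1. There is a piece $r$ of $p$ for which**
$$Y=\{m:R(r\setminus O_m)\ne R(r)\}$$
**is positive.**

Suppose not. Define a tree $T$ of increasing sequences and pieces $p^a$ of $p$ for $a\in T$, starting with $p^\emptyset=p$. Put an increasing sequence $a^\frown m$ into $T$ when $p^a\setminus O_m\le_{|a|}p^a$, and in that case set $p^{a^\frown m}=p^a\setminus O_m$.

Apply our assumption to the finitely many nonempty sets $(p^a)_t$ with $t\in2^{|a|}$. It shows that only a null set of $m$ is excluded at $a$. Lemma 7(2) gives a branch enumerating some $M\in\mathcal U$. The fusion along this branch forces $\dot Z\cap M=\emptyset$, a contradiction.

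**Step 2. There are a piece $q$ of $p$ and a positive set $Y'$ such that every piece of $q$ meets $O_m$ for all but finitely many $m\in Y'$.**

For $m\in Y$ choose $\sigma_m\in R(r)\setminus R(r\setminus O_m)$. Then $r_{\sigma_m}\subseteq O_m$. For $E\subseteq\Pi$ write $Y(E)=\{m\in Y:\sigma_m\in E\}$.

Let $L$ be the set of $\sigma\in\Pi$ such that $Y(E)$ is positive for every neighbourhood $E$ of $\sigma$. It is a closed subset of $R(r)$. If $E$ is compact and disjoint from $L$, a finite cover shows that $Y(E)$ is null. In particular, $L\ne\emptyset$. Being countable and compact, $L$ has an isolated point $\sigma$.

Choose a decreasing clopen base $(E_i)$ at $\sigma$ with $E_0\cap L=\{\sigma\}$. Each $Y(E_0\setminus E_i)$ is null. By Lemma 7(1), some $U\in\mathcal U$ has finite intersection with each of these sets. Then $Y'=Y(E_0)\cap U$ is positive, and $\sigma_m\to\sigma$ along $Y'$.

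Put $q=r_\sigma$. If $q'$ is a piece of $q$, then $R(q')$ is a neighbourhood of $\sigma$. For all large $m\in Y'$ we therefore have $\emptyset\ne q'_{\sigma_m}\subseteq O_m$.

**Step 3. Some condition below $q$ forces that $\dot Z$ is big.**

Choose an increasing function $\theta$ with $\theta(\ell)>\ell$ such that the following hold for every $\ell$ and every $t\in2^\ell$ with $q_t\ne\emptyset$.

- (i) $q_t\cap O_m\ne\emptyset$ for all $m\in Y'$ with $m\ge\theta(\ell)$.
- (ii) $R(q_t)$ contains all patterns with domain in $[\theta(\ell),\infty)$.
- (iii) For $x\in q$, membership in $O_\ell$ depends only on $x\restriction\theta(\ell)$.

By Lemma 7(2), there is $M=\{m_0<m_1<\cdots\}\in\mathcal U$ with $m_i\ge\theta(\ell_i)$, where
$$\ell_0=0,\qquad\ell_{i+1}=\theta(\theta(m_i)).$$
We claim the following.

$(\dagger)$ Suppose $m_i\in Y'$, $x\in q$, and $\tau\subseteq x$ is a pattern whose domain misses $[\ell_i,\ell_{i+1})$. Then some $z\in q\cap O_{m_i}$ extends both $x\restriction\ell_i$ and $\tau$.

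By (i), there is $y\in q\cap O_{m_i}$ extending $x\restriction\ell_i$. By (ii), there is $z\in q$ extending $y\restriction\theta(m_i)$ and $\tau\restriction[\ell_{i+1},\infty)$. By (iii), $z\in O_{m_i}$. This proves $(\dagger)$.

The set $Y'\cap M$ is positive, so it is big. Let $k$ and $(B_n)\in V$ witness this. Working in $V$, intersect the $B_n$ with $M$ and pass to a subsequence, so that $B_n\subseteq M$ and $\max B_n<\min B_{n+1}$. Put
$$C_n=B_{3n}\cup B_{3n+1}\cup B_{3n+2},\qquad H_n=\bigcup_{m\in C_n}O_m.$$
Let $a_n=\ell_i$, where $m_i=\min C_n$.

Each $C_n$ contains at least three points $m_i\in Y'$. The domain of any pattern misses one of the three corresponding intervals $[\ell_i,\ell_{i+1})$. Hence $(\dagger)$ gives
$$R(q_t\cap H_n)=R(q_t)\qquad(t\in2^{a_n}).$$
By (iii), the set $q^n=q\cap\bigcap_{j<n}H_j$ is a union of sets $q_t$ with $t\in2^{a_n}$. It follows that $q^{n+1}\le_{a_n}q^n$.

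The fusion is contained in every $H_n$, so it forces $\dot Z\cap C_n\ne\emptyset$ for all $n$. Since $(C_n)\in V$ and $|C_n|\le3k$, it forces that $\dot Z$ is big. ∎

### 3.4. Limit stages

The next proof adapts the Blass–Shelah argument for preserving P-points [BS]. Here $\mathcal U$ need not generate an ultrafilter in the intermediate models.

**Lemma 9.** *Let $P_\delta$ be a countable support iteration of proper bounding forcings, with $\delta$ a limit ordinal. Every positive set in $V[G_\delta]$ has a positive subset belonging to some $V[G_\alpha]$ with $\alpha<\delta$.*

*Proof.* By (I1), we may assume $\operatorname{cf}\delta=\omega$. Suppose $p$ forces that $\dot Z$ is a counterexample.

For $\alpha<\delta$, write $P_\delta/G_\alpha=\{r\in P_\delta:r\restriction\alpha\in G_\alpha\}$. Let $r\le p$ belong to this quotient, and let $M\in\mathcal U$. Call $(r,M)$ *good over $G_\alpha$* if, for every $i<\omega$, some $r'\le r$ in the quotient forces $\dot Z\cap M\cap i=\emptyset$.

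**Claim 1.** *For every $r\le p$ in $P_\delta/G_\alpha$, there is $M\in\mathcal U$ such that $(r,M)$ is good over $G_\alpha$.*

Work in $V[G_\alpha]$. For $r'\le p$ in the quotient, consider the set of $m$ such that no extension of $r'$ in the quotient forces $m\notin\dot Z$. Over $V[G_\alpha]$, the condition $r'$ forces this set to be contained in $\dot Z$. By the choice of $p$, the set is null.

We can therefore build a tree $T$ as in Lemma 7(2), with conditions $r^a$ in the quotient for $a\in T$, such that $r^\emptyset=r$ and $r^{a^\frown m}\le r^a$ forces $m\notin\dot Z$. A branch enumerating some $M\in\mathcal U$ proves the claim.

Fix a cofinal sequence $0=\alpha_0<\alpha_1<\cdots$ in $\delta$. By Claim 1, fix $M^0$ such that $(p,M^0)$ is good over the trivial generic filter $G_0$. Let $N\prec H(\chi)$ be countable and contain all these objects, including $\mathcal U$, $\dot Z$ and the iteration. Choose $U\subseteq M^0$ in $\mathcal U$ that is almost contained in every member of $\mathcal U\cap N$.

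**Claim 2.** *Let $\alpha=\alpha_n$ and $\beta=\alpha_{n+1}$. Suppose $G_\alpha$ contains an $(N,P_\alpha)$-generic condition, $(r,M)\in N$ is good over $G_\alpha$, and $U\subseteq M$. Then there is $(r',M')\in N$ such that:*

- *$r'\le r$, $r'\restriction\alpha\in G_\alpha$, and $U\subseteq M'$;*
- *$r'$ forces $\dot Z\cap U\cap n=\emptyset$;*
- *$r'\restriction\beta$ forces that $(r',M')$ is good over $G_\beta$.*

In $V[G_\alpha]$, choose for each $i$ a condition $r_i\le r$ in the quotient that forces $\dot Z\cap M\cap i=\emptyset$. Apply Claim 1 at $\beta$ and strengthen $r_i\restriction\beta$ within $P_\beta/G_\alpha$ to decide a witness. We may thus assume that, for some $M_i\in\mathcal U$,
$$r_i\restriction\beta\Vdash\text{“}(r_i,M_i)\text{ is good over }G_\beta\text{”}.$$
Here we use that strengthening only the part below $\beta$, to a member of $G_\beta$, does not affect goodness over $G_\beta$.

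By Lemma 7(1), there is $M^*\in\mathcal U$ with $M^*\setminus i\subseteq M_i$ for infinitely many $i$. By elementarity, we can make all these choices in $N[G_\alpha]$. Since $N[G_\alpha]\cap V=N$, the set $M^*$ and each $r_i$ and $M_i$ belong to $N$.

Thus $U\subseteq^*M^*$, and we can choose $i\ge n$ with $U\setminus i\subseteq M^*\setminus i\subseteq M_i$. The pair
$$r'=r_i,\qquad M'=(M\cap i)\cup(M_i\setminus i)$$
has the required properties. This proves Claim 2.

Start with $r^0=p$, $M^0$, and the trivial condition $q_0$. Recursively, suppose $q_n$ is $(N,P_{\alpha_n})$-generic and forces the hypotheses of Claim 2 for $(\dot r^n,\dot M^n)$. Let $(\dot r^{n+1},\dot M^{n+1})$ be a $P_{\alpha_n}$-name for a pair given by that claim. By (I2), choose an $(N,P_{\alpha_{n+1}})$-generic $q_{n+1}$ such that
$$q_{n+1}\restriction\alpha_n=q_n,\qquad q_{n+1}\Vdash\dot r^{n+1}\restriction\alpha_{n+1}\in G_{\alpha_{n+1}}.$$
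Then $q_{n+1}$ forces the hypotheses of Claim 2 for the next step.

Let $G_\delta$ contain $\bigcup_nq_n$. The interpreted conditions $r^n$ decrease, and $r^n\restriction\alpha_n\in G_{\alpha_n}$ for all $n$. By (I3), every $r^n$ belongs to $G_\delta$. Hence $p\in G_\delta$ and $Z\cap U=\emptyset$. This contradicts the assumption that $p$ forces $\dot Z$ to be positive. ∎

### 3.5. Completing the proof

Iterate $\mathbb Q$ over $V$ with countable support for $\omega_2$ steps. By (I1) and (I4), cardinals are preserved, $\mathfrak d=\aleph_1$, and $\mathfrak c\le\aleph_2$.

Any $\aleph_1$ many $2$-rules lie in an intermediate model, and the next generic real follows all of them. Therefore $\mathfrak r_2=\mathfrak c=\aleph_2$.

In $V$, every positive set is big, as witnessed by singletons. Supersets of big sets are big. So Lemmas 8 and 9 show, by induction on $\alpha\le\omega_2$, that every positive set in $V[G_\alpha]$ is big.

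Let $X\subseteq\omega$ belong to the final model. At least one of $X$ and $\omega\setminus X$ is positive, hence big. Let $(B_n)\in V$ be a witness. If $X$ meets every $B_n$, then $X$ does not follow the rule $(\emptyset,B_n)_n$. If $\omega\setminus X$ meets every $B_n$, then $X$ does not follow $(B_n,B_n)_n$.

Thus no real follows all the $\aleph_1$ bounded rules of $V$, and $\mathfrak r_\infty\le\aleph_1$. Countably many rules can always be followed simultaneously, by the Baire category theorem. Hence $\mathfrak r_\infty=\aleph_1$. ∎
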